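\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cz}{Calder\'on--Zygmund\ }

\begin{document}

\title{A capacitary bump theorem for general measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nazarov, Reznikov, Treil and Volberg asked how to bump measures that need not be absolutely continuous. We do this with the \cz capacity and prove the corresponding two weight theorem for all \cz kernels and all $1<p<\infty$. For the Cauchy transform it gives a two weight curvature theorem. For $p=2$ the condition is also necessary when the measures are comparable in the $A_\infty$ sense.
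\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}
Let $0<s\le d$, and let $K$ be a \cz kernel of order $s$ in $\R^d$. This means that $|K(x,y)|\le C_K|x-y|^{-s}$ and, for some $\eta>0$,
\[
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le C_K\frac{|x-x'|^\eta}{|x-y|^{s+\eta}}
\]
whenever $|x-x'|\le|x-y|/2$. For a finite complex measure $\sigma$ put
\begin{gather*}
T_a\sigma(x)=\int_{|x-y|>a}K(x,y)\,d\sigma(y),\qquad T_*\sigma=\sup_{a>0}|T_a\sigma|,\\
M\sigma(x)=\sup_{r>0}r^{-s}|\sigma|(B(x,r)).
\end{gather*}
All balls are open. The two weight problem asks for which Radon measures $\mu$, $\nu$ one has
\begin{equation}\label{two-weight}
\|T_*(f\mu)\|_{L^p(\nu)}\le C\|f\|_{L^p(\mu)}.
\end{equation}
Throughout, $f$ is bounded and compactly supported.

When $s=d$, $\mu=w\,dx$ and $\nu=v\,dx$, one gets a sufficient condition by replacing the averages in the $A_p$ condition with slightly larger Orlicz norms. That this works under the natural integrability assumption was the bump conjecture. It was proved by Lerner \cite{Le13} and, for $p=2$, by Nazarov, Reznikov, Treil and Volberg \cite{NRTV}. Later refinements include the entropy bumps of \cite{TV,LS} and the separated bump theorem in $L^2$ \cite{Zh}. All of these are statements about densities. The weighted theory of \cite{CP,VZ} allows a non-doubling underlying measure, but that measure is fixed in advance and the operator is assumed bounded on it.

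For general measures there are testing theorems for the Hilbert transform \cite{LSSU,La14,Hy} and for the classical Riesz transform \cite{LSVW}. Their hypotheses involve the action of the operator from one measure to the other. A bump condition is of a different kind: it multiplies a quantity computed from $\mu$ alone by a quantity computed from $\nu$ alone. The last section of \cite{NRTV} asks how such a condition could be formulated for general, possibly singular, measures.

For $s<d$ the answer cannot depend only on the sizes of the ratios $\mu(B(x,r))/r^s$. Length on a segment and length on the four corner Cantor set have comparable ratios, but the Cauchy transform is bounded only on the first. So a bump for general measures has to see geometry.

\subsection{What is done in the paper}
\begin{itemize}
\item We bump a measure by comparing it with the capacity attached to the kernel. The resulting condition implies \eqref{two-weight} for all $1<p<\infty$. No doubling, growth, or relation between $\mu$ and $\nu$ is assumed.
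\item The bump is dominated by explicit positive potentials: Menger curvature, the Jones--Wolff potential, or the Wolff potential. This gives two weight versions of the basic theorems of non-homogeneous \cz theory.
\item For $p=2$ and measures that are $A_\infty$ with respect to each other, the condition is necessary as well as sufficient.
\item For measures that are locally carried by regular sets, the logarithmic bumps of \cite{NRTV} suffice. The regular set may change from ball to ball.
\end{itemize}
The result is not a characterization of \eqref{two-weight} for all pairs of measures. In particular, our bump is infinite on a ball where the measure charges a set of zero capacity. This happens for atoms, and for singular measures when $s=d$.

The closest earlier condition that we know is Fujii's \cite{Fu}. It concerns weights and compares them with Lebesgue measure on subsets of a cube. The stopping time argument in Section \ref{s:red} adapts sparse domination by weak type estimates \cite{La17,Le16}, with capacity in place of measure. Sorting the stopping balls by the size of a local constant is also standard, see \cite{LS,TV}. The new point is that our stopping balls need not be sparse for either measure. What decays along them is a geometric mean of the two masses, and the bump condition turns this decay into a packing estimate for each measure.

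\subsection{Capacity and potentials}
Call a Radon measure $\lambda$ \emph{admissible} if $\lambda(B(x,r))\le r^s$ for all $x,r$, and
\[
\|T_a(f\lambda)\|_{L^2(\lambda)}\le\|f\|_{L^2(\lambda)}\qquad\text{for all }a>0.
\]
The capacity of a Borel set $E$ is
\[
\gamma(E)=\sup\{\lambda(E):\lambda\text{ is admissible}\}.
\]
It is monotone and countably subadditive, and $\gamma(B(x,r))\le r^s$. For the Cauchy kernel it is comparable on compact sets to analytic capacity, by Tolsa's theorem \cite{To03}. If $s=d$ and $T$ is bounded in $L^2(dx)$, it is comparable to Lebesgue measure.

Fix $0<\alpha\le1$. If $\mu(B)>0$, define the \emph{bump} of $\mu$ on the ball $B$ by
\begin{equation}\label{bump-def}
\|\mu\|_{\alpha,B}=\sup_{E\subset B,\ \mu(E)>0}\ \frac{\mu(B)}{\gamma(E)}\left(\frac{\mu(E)}{\mu(B)}\right)^{1/\alpha}.
\end{equation}
It is homogeneous of degree one in $\mu$, and it gets smaller as $\alpha$ decreases. The choice $E=B$ shows that it is at least $\mu(B)/r(B)^s$.

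\subsubsection{An upper bound for the bump}
Suppose that to each finite measure $\lambda$ we assign a Borel function $U_\lambda\ge M\lambda$, increasing in $\lambda$, with $U_{t\lambda}=tU_\lambda$. We call $U$ a \emph{controlling potential} if there is a constant $C_U$ such that $\lambda/C_U$ is admissible whenever $U_\lambda\le1$ $\lambda$-a.e. For $q>0$ write
\[
[\mu]_{q,B}=\left(\frac1{\mu(B)}\int_B(U_{\mu|_B})^q\,d\mu\right)^{1/q}.
\]

\begin{lm}\label{l:pot}
If $U$ is a controlling potential and $\alpha=q/(q+1)$, then $\|\mu\|_{\alpha,B}\le 2^{1/\alpha}C_U[\mu]_{q,B}$.
\end{lm}

\begin{proof}
Let $t=[\mu]_{q,B}<\infty$ and $u>0$. Restrict $\mu/u$ to the set $B\cap\{U_{\mu|_B}\le u\}$. The resulting measure has potential at most $1$ almost everywhere with respect to itself. Hence, for $E\subset B$,
\[
\mu(E)\le(t/u)^q\mu(B)+C_Uu\,\gamma(E).
\]
Put $\varphi=\mu(E)/\mu(B)$ and choose $u$ so that $(t/u)^q=\varphi/2$. Then $(\varphi/2)^{1+1/q}\mu(B)\le C_Ut\,\gamma(E)$.
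\end{proof}

\subsubsection{Examples}\label{s:ex}
If $M\lambda\le1$ $\lambda$-a.e., then $\lambda(B(x,r))\le(2r)^s$ for all $x,r$. The theorems quoted below therefore provide controlling potentials.

(a) Let $K(x,y)=1/(x-y)$ in $\C$, and let $R(x,y,z)$ be the circumradius. Take
\[
U_\lambda(x)^2=M\lambda(x)^2+\iint R(x,y,z)^{-2}\,d\lambda(y)\,d\lambda(z).
\]
Write $c^2(\lambda)=\iiint R^{-2}d\lambda\,d\lambda\,d\lambda$. Linear growth and the bound $c^2(\lambda|_Q)\le C\lambda(Q)$ on all squares imply that the Cauchy transform is bounded in $L^2(\lambda)$, see \cite{NTV97,To99}.

(b) Let $s=n<d$ be an integer. Let $K(x,y)=k(x-y)$, where $k$ is odd and $|\nabla^jk(x)|\le C|x|^{-n-j}$ for $j=0,1,2$. Take
\begin{gather*}
U_\lambda(x)^2=M\lambda(x)^2+\int_0^\infty\beta_\lambda(x,r)^2\,\frac{\lambda(B(x,r))}{r^n}\,\frac{dr}r,\\
\beta_\lambda(x,r)^2=\inf_L\frac1{r^{n+2}}\int_{B(x,r)}\dist(y,L)^2\,d\lambda(y),
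\end{gather*}
with the infimum over affine $n$-planes. Girela-Sarri\'on \cite{GS} proved that $T$ is bounded in $L^2(\lambda)$ if $\lambda$ has growth of order $n$ and the measure $\beta_\lambda^2\,r^{-n}\lambda(B(x,r))\,d\lambda\,dr/r$ satisfies the Carleson condition with respect to $\lambda$.

(c) Let $K(x,y)=(x-y)_i/|x-y|^{s+1}$, $0<s<d$. Take
\[
U_\lambda(x)^2=M\lambda(x)^2+\int_0^\infty\left(\frac{\lambda(B(x,r))}{r^s}\right)^2\frac{dr}r.
\]
If the integral is bounded on $\supp\lambda$, the $s$-Riesz transform is bounded in $L^2(\lambda)$, see \cite{ENV}. The integral is lower semicontinuous, so a bound $\lambda$-a.e.\ is enough.

\subsection{Main results}
All suprema over balls are taken over those with $\mu(B)\nu(B)>0$.

\begin{thm}\label{t:main}
Let $1<p<\infty$ and $0<\alpha\le1$. Let $\mu$, $\nu$ be Radon measures such that
\begin{equation}\label{bump}
\mathfrak B=\sup_B\|\mu\|_{\alpha,B}^{1/p'}\|\nu\|_{\alpha,B}^{1/p}<\infty.
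\end{equation}
Then $\|T_*(f\mu)\|_{L^p(\nu)}\le C\mathfrak B\|f\|_{L^p(\mu)}$, where $C$ depends only on $d$, $s$, $C_K$, $\eta$, $p$ and $\alpha$.
\end{thm}

Combining this with Lemma \ref{l:pot} gives conditions that mention neither the capacity nor the operator.

\begin{cor}\label{c:pot}
In each example of Section \ref{s:ex}, the inequality \eqref{two-weight} holds if $\sup_B[\mu]_{q,B}^{1/p'}[\nu]_{q,B}^{1/p}<\infty$ for some $q>0$. In particular, let
\[
\cE(\lambda)=c^2(\lambda)+\int(M\lambda)^2\,d\lambda.
\]
The maximal Cauchy transform is bounded from $L^2(\mu)$ to $L^2(\nu)$ provided that
\begin{equation}\label{curv}
\cE(\mu|_B)\,\cE(\nu|_B)\le C\mu(B)\nu(B)\qquad\text{for all discs }B.
\end{equation}
\end{cor}

For $\mu=\nu$ without atoms, \eqref{curv} is also necessary, by the curvature theorem of \cite{NTV97,To99}. The next theorem shows that \eqref{bump} is exact in a larger class. Following Coifman and Fefferman, call $\mu$ and $\nu$ \emph{comparable} if there are $L\ge1$ and $0<\delta\le1$ such that
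\[
\frac{\mu(E)}{\mu(B)}\le L\left(\frac{\nu(E)}{\nu(B)}\right)^\delta,\qquad
\frac{\nu(E)}{\nu(B)}\le L\left(\frac{\mu(E)}{\mu(B)}\right)^\delta
\]
for all balls $B$ with $\mu(B)\nu(B)>0$ and all Borel sets $E\subset B$. Sawyer \cite{Sa} proved a testing theorem for comparable doubling measures. Doubling is not assumed here. Put
\[
\cN=\sup_{a>0}\|T_a(\,\cdot\,\mu)\|_{L^2(\mu)\to L^2(\nu)},\qquad
\cA=\sup_B\frac{(\mu(B)\nu(B))^{1/2}}{r(B)^s}.
\]

\begin{thm}\label{t:nec}
Let $\mu$ and $\nu$ be comparable, and let $\alpha=2\delta^2/(1+2\delta)$. Then
\[
\cN+\cA\asymp\sup_B\|\mu\|_{\alpha,B}^{1/2}\|\nu\|_{\alpha,B}^{1/2},
\]
with constants depending only on $d$, $s$, $C_K$, $\eta$, $L$ and $\delta$.
\end{thm}

For weights, \eqref{bump-def} is a bump of power type, so Theorem \ref{t:main} does not contain the Orlicz theorem. Logarithmic bumps are recovered as follows. Fix $C_*\ge1$. Let $\cR$ be the set of admissible measures $\lambda$ with $\lambda(B(x,r))\ge r^s/C_*$ for all $x\in\supp\lambda$ and $r>0$. As in \cite{NRTV}, let $\Psi:(0,1]\to(0,\infty)$ be decreasing, with $u\Psi(u)$ increasing and $\int_0^1du/(u\Psi(u))<\infty$. Define
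\[
\bn_\Psi(\mu,B)=\inf\int_0^\infty D(t)\Psi(D(t))\,dt,\qquad D(t)=\frac{\lambda\{x\in B:w(x)>t\}}{\lambda(B)}.
\]
The infimum is over all representations $\mu|_B=w\lambda|_B$ with $\lambda\in\cR$, and $\inf\emptyset=\infty$. The integrand is $0$ where $D=0$.

\begin{thm}\label{t:log}
Let $\Psi_1$, $\Psi_2$ be as above. If $\sup_B\bn_{\Psi_1}(\mu,B)\,\bn_{\Psi_2}(\nu,B)<\infty$, then \eqref{two-weight} holds with $p=2$.
\end{thm}

Taking $s=d$ and for $\lambda$ a multiple of Lebesgue measure, we get the theorem of \cite{NRTV}, with balls in place of cubes.

\section{Reductions: stopping balls and embedding theorems}\label{s:red}

\subsection{General setup}
Put $T^\sharp\sigma=T_*\sigma+M\sigma$. The proofs of the three theorems use one external result, the weak type estimate of Nazarov, Treil and Volberg \cite{NTV98}; see also \cite[Chapter 2]{ToB}. It says that
\[
\lambda\{T_*\sigma>t\}\le C\|\sigma\|/t
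\]
for every admissible $\lambda$ and every finite complex measure $\sigma$. The same bound for $M\sigma$ follows from Vitali's lemma. Taking the supremum over $\lambda$, we get
\begin{equation}\label{weak}
\gamma\{T^\sharp\sigma>t\}\le C_0\|\sigma\|/t.
\end{equation}

The set in \eqref{weak} is open. Indeed, $M\sigma$ is lower semicontinuous. If $|T_a\sigma(x)|>t$, then by right continuity in $a$ we may assume $|\sigma|(\partial B(x,a))=0$, and then $T_a\sigma$ is continuous at $x$. So $T_*\sigma$ is lower semicontinuous too.

A \emph{gauge} is a function $c$ on balls with $0\le c(B)\le r(B)^s$. Fix a gauge, a finite complex measure $\sigma$, and $R>0$. We construct bounded $\frac1{100}$-Lipschitz functions $\rho_k\ge0$ and open sets $\Omega_k=\{\rho_k>0\}$, starting with $\rho_0\equiv R$.

Suppose $\rho_k$ is given. By Vitali's lemma there is a countable set $Z_k\subset\Omega_k$ such that the balls $B_z=B(z,r_z)$, $r_z=\rho_k(z)$, cover $\Omega_k$ and the balls $\frac15B_z$ are disjoint. On $4B_z$ we have $0.96\,r_z\le\rho_k\le1.04\,r_z$. Hence $4B_z\subset\Omega_k$, and each $4B_z$ meets at most $N=N(d)$ of the balls $4B_{z'}$, $z'\in Z_k$, itself included. Put
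\begin{gather*}
c_z=c(4B_z),\qquad\sigma_z=\sigma|_{3B_z},\qquad t_z=C_0\|\sigma_z\|/c_z,\\
E_z=\{x\in3B_z:T^\sharp\sigma_z(x)>t_z\}.
\end{gather*}
Here $t_z=0$ if $\sigma_z=0$, and $t_z=\infty$ if $\sigma_z\ne0$ and $c_z=0$. In both cases $E_z$ is empty. By \eqref{weak},
\begin{equation}\label{Ez}
\gamma(E_z)\le c_z.
\end{equation}
Finally, set
\[
\Omega_{k+1}=\bigcup_{z\in Z_k}E_z,\qquad
\rho_{k+1}(x)=\tfrac1{100}\min\{\rho_k(x),\dist(x,\R^d\setminus\Omega_{k+1})\}.
\]
Let $Z$ be the disjoint union of the sets $Z_k$.

\subsection{Pointwise domination}

\begin{lm}\label{l:dom}
For every $x\in\R^d$,
\[
\sup_{0<a\le R}|T_a\sigma(x)-T_R\sigma(x)|\le C\sum_{z\in Z}t_z\1_{B_z}(x).
\]
\end{lm}

\begin{proof}
Since $\rho_k(x)$ decreases to $0$, it is enough to prove that
\begin{equation}\label{one-step}
|T_a\sigma(x)-T_{\rho_k(x)}\sigma(x)|\le Ct_z
\end{equation}
whenever $z\in Z_k$, $x\in B_z$, $a>0$ and $\rho_{k+1}(x)\le a\le\rho_k(x)$. The left side involves only points of $3B_z$, so we may replace $\sigma$ by $\sigma_z$. We will show that $|T_a\sigma_z(x)|\le Ct_z$ for all positive $a\ge\rho_{k+1}(x)$, which gives \eqref{one-step}.

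If $\rho_{k+1}(x)=\rho_k(x)/100$, then $|T_a\sigma_z(x)|\le Cr_z^{-s}\|\sigma_z\|\le Ct_z$, because $c_z\le(4r_z)^s$.

Otherwise there is $x'\notin\Omega_{k+1}$ with $|x-x'|=100\rho_{k+1}(x)<\rho_k(x)$. Then $x'\in3B_z\setminus E_z$, so $T^\sharp\sigma_z(x')\le t_z$. Let $a'=a+3|x-x'|\le301a$. The difference $T_a\sigma_z(x)-T_{a'}\sigma_z(x')$ equals
\[
\int_{|y-x'|>a'}\bigl(K(x,y)-K(x',y)\bigr)\,d\sigma_z(y)
+\int_{|y-x|>a,\ |y-x'|\le a'}K(x,y)\,d\sigma_z(y).
\]
Each integral is at most $CM\sigma_z(x')$ in absolute value: the first by the smoothness of $K$, the second by its size.
\end{proof}

\subsection{The tree of stopping balls}
We first record a geometric fact:
\begin{equation}\label{nest}
y\in Z_{k+1},\quad z\in Z_k,\quad4B_y\cap3B_z\ne\emptyset\quad\Longrightarrow\quad4B_y\subset\tfrac72B_z.
\end{equation}
Indeed, at a common point $x$ we have $0.96\,r_y\le\rho_{k+1}(x)\le1.03\,r_z/100$, so the diameter of $4B_y$ is less than $r_z/2$.

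Let $y\in Z_{k+1}$. The ball $4B_y$ is covered by the sets $E_z$, $z\in Z_k$, and it meets finitely many of them. Among those that it meets, choose one with the largest $c_z$, and call $z$ the \emph{parent} of $y$. Let $\ch z$ be the set of children of $z$, and let
\[
F_z=\bigcup_{y\in\ch z}4B_y\subset\tfrac72B_z.
\]
By the choice of parents, $F_z$ is covered by at most $N$ sets $E_{z'}$, each with $c_{z'}\le c_z$. So \eqref{Ez} gives
\begin{equation}\label{Fz}
\gamma(F_z)\le Nc_z,\qquad\sum_{y\in\ch z}\1_{4B_y}\le N\1_{F_z}.
\end{equation}
A point with $c_z=0$ has no children.

For $z\in Z_k$ and $m\ge1$ put
\[
Z_m(z)=\{y\in Z_{k+m}:4B_y\cap3B_z\ne\emptyset\}.
\]
We write $y\prec z$ if $y\in Z_m(z)$ for some $m\ge1$. By \eqref{nest}, every $y\in Z_m(z)$ descends from a point of $Z_1(z)$ (or belongs to $Z_1(z)$, if $m=1$), and $4B_y\subset4B_z$.

\subsection{Reduction to the embedding theorems}
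Take $\sigma=f\mu$ and write $\mu_z=\mu(4B_z)$, $\nu_z=\nu(4B_z)$. Our gauges will be positive whenever $\mu_z\nu_z>0$. By Lemma \ref{l:dom}, duality and Fatou's lemma, it suffices to estimate
\begin{equation}\label{form}
\Lambda=\sum_{z:\,\mu_z\nu_z>0}\frac1{c_z}\int_{3B_z}|f|\,d\mu\int_{3B_z}|g|\,d\nu
\end{equation}
by $C\|f\|_{L^p(\mu)}\|g\|_{L^{p'}(\nu)}$, uniformly in $R$.

Assume first the hypothesis of Theorem \ref{t:main}. Multiplying $\mu$ by a constant, we may suppose $\mathfrak B\le1$. Let $P=\max\{p,p'\}$, and fix $\e\in(0,1)$ with $N\e^{1/P}\le1/2$. If $\mu(B)\nu(B)>0$, put
\begin{gather*}
q_\mu(B)=\inf\{\gamma(E):E\subset B,\ \mu(E)>\e\mu(B)\},\\
q(B)=\max\{q_\mu(B),q_\nu(B)\},\qquad c(B)=\frac{q(B)}{2N},
\end{gather*}
where $q_\nu$ is defined in the same way. On all other balls put $c(B)=0$. This is a gauge, since $q(B)\le\gamma(B)$.

For the same balls define
\[
h(B)=\mu(B)^{1/p'}\nu(B)^{1/p},\qquad g_\mu(B)=\frac{\mu(B)}{\|\mu\|_{\alpha,B}},\qquad g_\nu(B)=\frac{\nu(B)}{\|\nu\|_{\alpha,B}}.
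\]
Then \eqref{bump-def} and \eqref{bump} say that, for $E\subset B$,
\begin{equation}\label{restate}
\frac{\mu(E)}{\mu(B)}\le\left(\frac{\gamma(E)}{g_\mu(B)}\right)^\alpha,\qquad
\frac{\nu(E)}{\nu(B)}\le\left(\frac{\gamma(E)}{g_\nu(B)}\right)^\alpha,\qquad
h\le g_\mu^{1/p'}g_\nu^{1/p}.
\end{equation}
In particular $q\ge\e^{1/\alpha}\max\{g_\mu,g_\nu\}$, so
\[
A(B):=\frac{q(B)}{\e^{1/\alpha}h(B)}\ge1.
\]
We have $g_\mu,g_\nu\le Ah$. Substituting this in the last inequality of \eqref{restate} gives the lower bounds
\begin{equation}\label{g-lower}
g_\mu\ge hA^{1-P},\qquad g_\nu\ge hA^{1-P}.
\end{equation}
For $j\ge0$ let $S_j$ be the set of $z\in Z$ with $\mu_z\nu_z>0$ and $2^j\le A(4B_z)<2^{j+1}$.

\begin{thm}\label{t:emb1}
For the gauge just defined and every $1<r<\infty$,
\[
\sum_{z\in S_j}\left(\frac1{\mu_z}\int_{3B_z}|\phi|\,d\mu\right)^r\mu_z\le C_r(1+j)\|\phi\|_{L^r(\mu)}^r.
\]
The same inequality holds with $\nu$ in place of $\mu$.
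\end{thm}

This implies Theorem \ref{t:main}. For $z\in S_j$ we have $\mu_z\nu_z/c_z\le C2^{-j}\mu_z^{1/p}\nu_z^{1/p'}$. Apply H\"older's inequality on each $S_j$, and then Theorem \ref{t:emb1} with $r=p$ for $\mu$ and $r=p'$ for $\nu$:
\[
\Lambda\le C\sum_{j\ge0}2^{-j}(1+j)\,\|f\|_{L^p(\mu)}\|g\|_{L^{p'}(\nu)}.\tag*{$\square$}
\]

Theorem \ref{t:log} uses a different gauge and a second embedding theorem.

\begin{thm}\label{t:emb2}
Let $c(B)=\kappa_0r(B)^s$, where $\kappa_0=8^{-s}/(4N^2C_*)$. Then for every Radon measure $\mu$,
\[
\sum_z\frac1{r_z^s\,\bn_\Psi(\mu,4B_z)}\left(\int_{3B_z}|\phi|\,d\mu\right)^2\le C\|\phi\|_{L^2(\mu)}^2.
\]
The sum is over those $z$ with $\mu_z>0$ and $\bn_\Psi(\mu,4B_z)<\infty$.
\end{thm}

Apply this to $(\mu,\Psi_1)$ and to $(\nu,\Psi_2)$. The Cauchy--Schwarz inequality in \eqref{form} then gives Theorem \ref{t:log}. \hfill$\square$

\section{Proof of (the Capacitary Embedding) Theorem \ref{t:emb1}}

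\subsection{The main inequality}
Write $h_z=\mu_z^{1/p'}\nu_z^{1/p}$.

\begin{lm}\label{l:main}
For every $z\in Z$ and $m\ge1$,
\begin{equation}\label{decay}
\sum_{y\in\ch z}h_y\le\frac12h_z,\qquad\sum_{y\in Z_m(z)}h_y\le N2^{1-m}h_z.
\end{equation}
\end{lm}

\begin{proof}
For the first inequality we may assume $c_z>0$. By \eqref{Fz}, $\gamma(F_z)\le q(4B_z)/2$. So $\gamma(F_z)$ is smaller than one of $q_\mu(4B_z)$ and $q_\nu(4B_z)$. This means that $\mu(F_z)\le\e\mu_z$ or $\nu(F_z)\le\e\nu_z$. In either case H\"older's inequality and \eqref{Fz} give
\[
\sum_{y\in\ch z}h_y\le N\mu(F_z)^{1/p'}\nu(F_z)^{1/p}\le N\e^{1/P}h_z\le\frac12h_z.
\]
The balls $4B_y$, $y\in Z_1(z)$, lie in $4B_z$ and have overlap at most $N$. So $\sum_{y\in Z_1(z)}h_y\le Nh_z$, again by H\"older's inequality. Applying the first inequality $m-1$ times gives the second.
\end{proof}

\subsection{Packing for each measure}

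\begin{lm}\label{l:pack}
For $z\in S_j$,
\[
\sum_{y\in S_j,\ y\prec z}\mu_y\le C(1+j)\mu_z,\qquad\sum_{y\in S_j,\ y\prec z}\nu_y\le C(1+j)\nu_z.
\]
\end{lm}

\begin{proof}
We treat $\mu$; the argument for $\nu$ is the same. For $y\in S_j$ we have $q_\mu(4B_y)\le q(4B_y)<2^{j+1}h_y$. So there is a Borel set $G_y\subset4B_y$ with
\[
\mu(G_y)>\e\mu_y,\qquad\gamma(G_y)\le2^{j+1}h_y.
\]
Fix $m\ge1$, and let $G\subset4B_z$ be the union of the sets $G_y$ over $y\in S_j\cap Z_m(z)$. By subadditivity and \eqref{decay},
\[
\gamma(G)\le N2^{j+2-m}h_z.
\]
On the other hand, \eqref{g-lower} gives $g_\mu(4B_z)\ge2^{(j+1)(1-P)}h_z$. Therefore, by \eqref{restate},
\[
\mu(G)\le\mu_z\min\Bigl\{1,\ \bigl(2N\,2^{(j+1)P-m}\bigr)^\alpha\Bigr\}.
\]
The sets $G_y$ in question belong to one generation, so their overlap is at most $N$. Hence
\[
\sum_{y\in S_j\cap Z_m(z)}\mu_y\le\frac N\e\,\mu(G).
\]
The sum of the minima over $m\ge1$ is at most $C(1+j)$, which finishes the proof.
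\end{proof}

\subsection{From packing to Theorem \ref{t:emb1}}
The theorem follows from Lemma \ref{l:pack} and the following form of the Carleson embedding theorem.

\begin{lm}\label{l:carl}
Let $S\subset Z$ be such that $\mu_z>0$ and $\sum_{y\in S,\,y\prec z}\mu_y\le H\mu_z$ for all $z\in S$. Then for every finite positive measure $\vartheta$ and every $u>0$,
\begin{equation}\label{carl-weak}
\sum_{z\in S:\ \vartheta(3B_z)>u\mu_z}\mu_z\le(1+H)N\frac{\|\vartheta\|}u.
\end{equation}
Consequently, for $1<r<\infty$,
\[
\sum_{z\in S}\left(\frac1{\mu_z}\int_{3B_z}|\phi|\,d\mu\right)^r\mu_z\le C_r(1+H)\|\phi\|_{L^r(\mu)}^r.
\]
\end{lm}

\begin{proof}
Go through the points in the sum \eqref{carl-weak} one generation at a time. Select $y$ unless $y\prec z$ for some $z$ selected earlier. Selected points of different generations have disjoint balls $3B_z$, so the selected balls $3B_z$ have overlap at most $N$. Each point that is not selected satisfies $y\prec z$ for a selected $z$. Thus the sum is at most
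\[
(1+H)\sum_{z\text{ selected}}\mu_z\le\frac{1+H}u\sum_{z\text{ selected}}\vartheta(3B_z)\le(1+H)N\frac{\|\vartheta\|}u.
\]
The second statement follows by Marcinkiewicz interpolation between \eqref{carl-weak}, with $\vartheta=|\phi|\mu$, and the trivial $L^\infty$ bound.
\end{proof}

\section{Proof of (the Logarithmic Embedding) Theorem \ref{t:emb2}}

\subsection{Decay of regular measures}
Let $\lambda\in\cR$. By \eqref{Fz},
\[
\sum_{y\in\ch z}\lambda(4B_y)\le N\lambda(F_z)\le N^2\kappa_0(4r_z)^s=\frac{(r_z/2)^s}{4C_*}.
\]
If the left side is not zero, then $\frac72B_z$ meets $\supp\lambda$, and so $\lambda(4B_z)\ge(r_z/2)^s/C_*$. Hence the left side is always at most $\lambda(4B_z)/4$. For $z\in Z_k$ and $m\ge1$, the balls $B_y$, $y\in Z_m(z)$, cover $3B_z\cap\Omega_{k+m}$. Arguing as in Lemma \ref{l:main}, we get
\begin{equation}\label{reg-decay}
\lambda(3B_z\cap\Omega_{k+m})\le N4^{1-m}\lambda(4B_z),\qquad m\ge0,
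\end{equation}
the case $m=0$ being trivial. The construction of the sets $\Omega_k$ did not involve $\lambda$. So \eqref{reg-decay} holds for all $\lambda\in\cR$ at once.

\subsection{From \eqref{reg-decay} to Theorem \ref{t:emb2}}
Put $L_k=\Omega_k\setminus\Omega_{k+1}$ and $\psi_m=\Psi(2^{-m})$. The assumptions on $\Psi$ give $\sum_m1/\psi_m<\infty$. Fix $z\in Z_k$ and a representation $\mu=w\lambda$ on $4B_z$, with distribution function $D$. By \eqref{reg-decay}, the sets $L_{k+m}$, $m\ge0$, cover $\mu$-almost all of $3B_z$.

For a fixed $t$ put $u=D(t)$ and
\[
x_m=\frac{\lambda(\{w>t\}\cap3B_z\cap L_{k+m})}{\lambda(4B_z)}.
\]
Then $\sum_mx_m\le u$ and $x_m\le N4^{1-m}$. If $2^{-m}\ge u$, then $\psi_m\le\Psi(u)$. If $2^{-m}<u$, then $2^{-m}\psi_m\le u\Psi(u)$. Therefore
\[
\sum_m\psi_mx_m\le(1+8N)\,u\Psi(u).
\]
Integrate in $t$, use $\lambda(4B_z)\le(4r_z)^s$, and take the infimum over all representations:
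\[
\sum_m\psi_m\,\mu(3B_z\cap L_{k+m})\le Cr_z^s\,\bn_\Psi(\mu,4B_z).
\]
By the Cauchy--Schwarz inequality,
\[
\left(\int_{3B_z}|\phi|\,d\mu\right)^2\le Cr_z^s\,\bn_\Psi(\mu,4B_z)\sum_m\frac1{\psi_m}\int_{3B_z\cap L_{k+m}}|\phi|^2\,d\mu.
\]
The sets $L_k$ are disjoint, and the balls $3B_z$ of one generation have overlap at most $N$. Summing over $z\in Z_k$ and then over $k$ proves the theorem. \hfill$\square$

\section{Proof of (the Necessity) Theorem \ref{t:nec}}

\subsection{The common part of the two measures}

\begin{lm}\label{l:common}
Let $0<\cN+\cA<\infty$ and $\kappa>0$. Suppose that $\kappa^2\mu\le\nu$ on a bounded Borel set $F$. Then $\gamma(F)\ge\kappa\mu(F)/(\cN+\cA)$.
\end{lm}

\begin{proof}
Let $\lambda=\kappa\mu|_F$. For every ball $B$ we have $\lambda(B)^2\le\mu(B)\nu(B)\le\cA^2r(B)^{2s}$. Also
\begin{align*}
\|T_a(f\lambda)\|_{L^2(\lambda)}^2&=\kappa^3\int_F|T_a(f\1_F\mu)|^2\,d\mu\\
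&\le\kappa\int|T_a(f\1_F\mu)|^2\,d\nu\le\cN^2\|f\|_{L^2(\lambda)}^2.
\end{align*}
So $\lambda/(\cN+\cA)$ is admissible.
\end{proof}

\subsection{From Lemma \ref{l:common} to Theorem \ref{t:nec}}
The upper bound for $\cN$ is Theorem \ref{t:main}. The upper bound for $\cA$ follows from $\|\mu\|_{\alpha,B}\ge\mu(B)/r(B)^s$ and the same inequality for $\nu$.

For the converse, assume $\cN+\cA<\infty$. Fix a ball with $\mu(B)\nu(B)>0$ and a set $E\subset B$ with $\varphi=\mu(E)/\mu(B)>0$. Put
\[
\tau=\left(\frac\varphi{2L}\right)^{1/\delta},\qquad\kappa^2=\tau\,\frac{\nu(B)}{\mu(B)}.
\]
Let $W\subset B$ be the negative set in a Hahn decomposition of $\nu-\kappa^2\mu$ on $B$. Then $\nu(W)\le\tau\nu(B)$, so comparability gives $\mu(W)\le\varphi\mu(B)/2$. Lemma \ref{l:common}, applied to $F=E\setminus W$, yields
\[
u:=\frac{(\cN+\cA)\,\gamma(E)}{(\mu(B)\nu(B))^{1/2}}\ge\frac{\tau^{1/2}\varphi}2.
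\]
Thus $\mu(E)/\mu(B)\le Cu^{2\delta/(1+2\delta)}$. By comparability, $\nu(E)/\nu(B)\le Cu^\alpha$, and this is also true when $\mu(E)=0$. Since $\mu(E)/\mu(B)\le1$, the first bound gives $\mu(E)/\mu(B)\le Cu^\alpha$ as well. In terms of \eqref{bump-def},
\[
\|\mu\|_{\alpha,B}\le C(\cN+\cA)\left(\frac{\mu(B)}{\nu(B)}\right)^{1/2},\qquad
\|\nu\|_{\alpha,B}\le C(\cN+\cA)\left(\frac{\nu(B)}{\mu(B)}\right)^{1/2}.
\]
Multiplying these inequalities finishes the proof. \hfill$\square$

\section{Concluding remarks and open problems}

\subsection{Bumping one measure}
For the weak type inequality it is enough to use the capacity of the target measure.

\begin{prop}
If $\|\nu\|_{\alpha,B}\,(\mu(B)/\nu(B))^{1/p'}\le1$ for all balls with $\mu(B)\nu(B)>0$, then $\|T_*(f\mu)\|_{L^{p,\infty}(\nu)}\le C\|f\|_{L^p(\mu)}$.
\end{prop}

\begin{proof}
The hypothesis says that $h\le g_\nu$. Use the gauge $c=q_\nu/(2N)$ on balls with $\mu(B)\nu(B)>0$, and $c=0$ on the others. Then $c_z\ge h_z/C$. By \eqref{Fz}, $\sum_{y\in\ch z}\nu_y\le N\e\nu_z\le\nu_z/2$. So Lemma \ref{l:carl} applies to $\nu$, with $S=\{z:\nu_z>0\}$ and $H=2N$.

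Let $\vartheta=|f|^p\mu$. H\"older's inequality gives $t_z^p\le C\vartheta(3B_z)/\nu_z$ for $z\in S$. By \eqref{carl-weak}, the sequence $(t_z)$ has norm at most $C\|f\|_{L^p(\mu)}$ in $\ell^{p,\infty}(\nu_z)$. By the dual form of Lemma \ref{l:carl}, the map $(a_z)\mapsto\sum a_z\1_{3B_z}$ is bounded from $\ell^r(\nu_z)$ to $L^r(\nu)$ for all $1<r<\infty$. By interpolation it is bounded from $\ell^{p,\infty}(\nu_z)$ to $L^{p,\infty}(\nu)$. Now apply Lemma \ref{l:dom} and let $R\to\infty$.
\end{proof}

\subsection{Other odd kernels}
Tolsa \cite{To04} proved that if the Cauchy transform is bounded in $L^2(\lambda)$ for a measure of linear growth, then so is every smooth odd convolution operator of order one. So the capacity of such a kernel dominates a multiple of the capacity of the Cauchy kernel. Theorems \ref{t:nec} and \ref{t:main} then give a two weight version of his result. For comparable measures in the plane with $\cA<\infty$, boundedness of the Cauchy transform from $L^2(\mu)$ to $L^2(\nu)$ implies boundedness of all these operators and of their maximal truncations.

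\subsection{Open problems}
Theorem \ref{t:main} is exact in the curvature, and Theorem \ref{t:log} needs only logarithms of the density. We do not know a single bump with both properties. We also do not know a bump that is finite for measures charging sets of zero capacity and still contains these two theorems.

\begin{thebibliography}{NTV98}

\bibitem[CP]{CP} J.~M. Conde-Alonso and J.~Parcet, \emph{Nondoubling Calder\'on--Zygmund theory: a dyadic approach}, J. Fourier Anal. Appl. \textbf{25} (2019).

\bibitem[ENV]{ENV} V.~Eiderman, F.~Nazarov and A.~Volberg, \emph{Vector-valued Riesz potentials: Cartan-type estimates and related capacities}, Proc. London Math. Soc. \textbf{101} (2010).

\bibitem[Fu]{Fu} N.~Fujii, \emph{A condition for a two-weight norm inequality for singular integral operators}, Studia Math. \textbf{98} (1991).

\bibitem[GS]{GS} D.~Girela-Sarri\'on, \emph{Geometric conditions for the $L^2$-boundedness of singular integral operators with odd kernels with respect to measures with polynomial growth in $\R^d$}, J. Anal. Math. \textbf{137} (2019).

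\bibitem[Hy]{Hy} T.~Hyt\"onen, \emph{The two-weight inequality for the Hilbert transform with general measures}, arXiv:1312.0843.

\bibitem[La14]{La14} M.~Lacey, \emph{Two-weight inequality for the Hilbert transform: a real variable characterization, II}, Duke Math. J. \textbf{163} (2014).

\bibitem[La17]{La17} M.~Lacey, \emph{An elementary proof of the $A_2$ bound}, Israel J. Math. \textbf{217} (2017).

\bibitem[LSSU]{LSSU} M.~Lacey, E.~Sawyer, C.-Y. Shen and I.~Uriarte-Tuero, \emph{Two-weight inequality for the Hilbert transform: a real variable characterization, I}, Duke Math. J. \textbf{163} (2014).

\bibitem[LS]{LS} M.~Lacey and S.~Spencer, \emph{On entropy bumps for Calder\'on--Zygmund operators}, Concr. Oper. \textbf{2} (2015).

\bibitem[Le13]{Le13} A.~Lerner, \emph{On an estimate of Calder\'on--Zygmund operators by dyadic positive operators}, J. Anal. Math. \textbf{121} (2013).

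\bibitem[Le16]{Le16} A.~Lerner, \emph{On pointwise estimates involving sparse operators}, New York J. Math. \textbf{22} (2016).

\bibitem[LSVW]{LSVW} J.~Li, C.-Y. Shen, A.~Volberg and B.~D. Wick, \emph{Two-weight $T1$ theorem for the Riesz transform}, arXiv:2612.32079.

\bibitem[NRTV]{NRTV} F.~Nazarov, A.~Reznikov, S.~Treil and A.~Volberg, \emph{A Bellman function proof of the $L^2$ bump conjecture}, arXiv:1202.2406.

\bibitem[NTV97]{NTV97} F.~Nazarov, S.~Treil and A.~Volberg, \emph{Cauchy integral and Calder\'on--Zygmund operators on nonhomogeneous spaces}, Int. Math. Res. Not. (1997), no.~15.

\bibitem[NTV98]{NTV98} F.~Nazarov, S.~Treil and A.~Volberg, \emph{Weak type estimates and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces}, Int. Math. Res. Not. (1998), no.~9.

\bibitem[Sa]{Sa} E.~Sawyer, \emph{A T1 theorem for general Calder\'on--Zygmund operators with comparable doubling weights, and optimal cancellation conditions}, arXiv:1906.05602.

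\bibitem[To99]{To99} X.~Tolsa, \emph{$L^2$-boundedness of the Cauchy integral operator for continuous measures}, Duke Math. J. \textbf{98} (1999).

\bibitem[To03]{To03} X.~Tolsa, \emph{Painlev\'e's problem and the semiadditivity of analytic capacity}, Acta Math. \textbf{190} (2003).

\bibitem[To04]{To04} X.~Tolsa, \emph{$L^2$ boundedness of the Cauchy transform implies $L^2$ boundedness of all Calder\'on--Zygmund operators associated to odd kernels}, Publ. Mat. \textbf{48} (2004).

\bibitem[To14]{ToB} X.~Tolsa, \emph{Analytic capacity, the Cauchy transform, and non-homogeneous Calder\'on--Zygmund theory}, Progr. Math. 307, Birkh\"auser, 2014.

\bibitem[TV]{TV} S.~Treil and A.~Volberg, \emph{Entropy conditions in two weight inequalities for singular integral operators}, arXiv:1408.0385.

\bibitem[VZ]{VZ} A.~Volberg and P.~Zorin-Kranich, \emph{Sparse domination on non-homogeneous spaces with an application to $A_p$ weights}, Rev. Mat. Iberoam. \textbf{34} (2018).

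\bibitem[Zh]{Zh} Y.~Zhou, \emph{The separated Orlicz bump theorem in $L^2$}, arXiv:2610.35949.

\end{thebibliography}

\end{document}
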